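\documentclass[10pt,conference]{IEEEtran}

\usepackage{amssymb,amsmath}

\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{remark}{\textbf{Remark}}

\newcommand{\mE}{\mathrm{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCN}{\mathcal{CN}}
\newcommand{\uh}{\underline{h}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{A Short Proof of the Secrecy Capacity\\ of Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fading wire-tap channel with channel state information at all
nodes is revisited. Its secrecy capacity and optimal power
allocation, found by Liang and Poor, are derived from the
definitions for general stationary ergodic fading. The converse
consists of one identity and the data processing inequality,
applied to the whole code block. It needs no single-letterization,
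no prior result on Gaussian wire-tap channels, and no separate
optimization over power allocations. Achievability uses one
Gaussian codebook and does not quantize the fading states. The
secrecy capacity of the parallel wire-tap channel is also proved,
although the fading result no longer depends on it.
\end{abstract}

\section{Introduction}

In Wyner's wire-tap channel \cite{Wyner75}, a source node sends a
message that a destination node must decode and a wire-tapper must
not learn. The highest rate at which this can be done is the
secrecy capacity. It was found in \cite{Wyner75} for degraded
discrete channels, in \cite{Leung78} for the Gaussian channel, and
in \cite{Csiszar78} for general discrete memoryless channels. The
main result of Liang and Poor \cite{LP06} is the secrecy capacity
of the ergodic fading channel with known channel state information
(CSI), together with the optimal power allocation
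(Theorem~\ref{th:fading} below). They reach it by showing that
secrecy capacity is additive over parallel subchannels
(Theorem~\ref{th:parallel} below). Closely related results appear
in \cite{LYT06,GLE08}, and a common message is added in
\cite{LPS08}.

The most direct earlier proof of the fading result that we know is
that of \cite{GLE08}, given for block fading. Like the proof in
\cite{LP06}, it has four stages. The converse is reduced to single
letters. The Gaussian wire-tap theorem is invoked for each fading
state. Codes for the separate states are multiplexed, which for
continuous fading requires truncation, quantization and a limit
(multiplexing is also used in \cite{BL13}). Finally, the power
allocation is optimized by concavity and Lagrange multipliers.

In this paper, we prove the fading result without any of these
stages. We write down the log-likelihood ratio of a whole block
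against a product Gaussian law. For a Gaussian codebook, its time
average gives achievability. For an arbitrary code, its mean depends
only on the input powers and splits into three terms. One term is
the information about the message, and all three are nondecreasing
in every channel gain. Hence the advantage of the destination node
is at most the increase of this explicit mean. The resulting bound
is affine in the input powers, and it proves the converse and the
optimality of the allocation at once.

We have not found this block converse in the literature, but its
ingredients are known. Splitting a divergence into a mutual
information and an output divergence is classical \cite{Topsoe67}.
Differences of divergences describe optimal inputs of degraded
wire-tap channels \cite{Dytso18,Favano22}, and comparison with a
degraded channel is a standard device \cite{LS09}. The closest
argument is in \cite{Leroy26}, where a decomposition of Pinsker,
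with a Gaussian law of matching covariance, is combined with
concavity to optimize a single-letter secrecy rate. Our coding lemma
is of the type introduced in \cite{Hayashi06}. It joins a standard
error bound (see \cite{PPV10}) to the leakage bound of \cite{HK14}.
Scaling one codebook by the power allocation is an idea from
\cite{CS99}, where there is no secrecy constraint.

We also prove Theorem~\ref{th:parallel}, so that both theorems of
\cite{LP06} are covered. For that theorem we claim no new idea. We
follow \cite{HK14}, which uses the telescoping identity of
\cite{Kramer11}, and we only remove its typical sets and its
time-sharing variable.

No coding theorem is assumed. We use the chain rule, the
inequalities of Fano, Markov and Jensen, data processing for mutual
information and divergence, and the central limit theorem. We also
use the ergodic theorem in the following form: the averages of an
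integrable stationary ergodic sequence converge to its mean in
$L^1$. Logarithms are natural, $X^n$ stands for $(X_1,\ldots,X_n)$,
and $\cCN(0,\sigma^2)$ is the proper complex Gaussian law.

Section~\ref{sec:model} gives the definitions and states the
parallel result, and Section~\ref{sec:proof} proves it.
Section~\ref{sec:fading} treats the fading channel. From the earlier
sections it uses only the definitions, inequality \eqref{eq:fano}
and Lemma~\ref{lem:code}.

\section{Parallel Wire-tap Channel}\label{sec:model}

A parallel wire-tap channel is a memoryless channel with finite
alphabets and transition law $\prod_{l=1}^L p_l(y_l,z_l|x_l)$. The
source node chooses the $x_l$, the destination node sees the $y_l$,
and the wire-tapper sees the $z_l$. No subchannel needs to be
degraded.

A code of length $n$ has a message $W$ uniform on $\{1,\ldots,M\}$,
a stochastic encoder, and a decoder with average error probability
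$P_e$. Let $\bY$ and $\bZ$ denote all that the destination node and
the wire-tapper observe, respectively. A rate $R$ is
\emph{achievable} if some sequence of codes satisfies
\[
\tfrac1n\ln M\to R,\qquad P_e\to0,\qquad \tfrac1n I(W;\bZ)\to0 .
\]
The last condition says that the equivocation rate
$\frac1nH(W|\bZ)$ tends to $R$. The achievable rates include $0$
and form a closed set, by a diagonal argument. The largest is the
\emph{secrecy capacity} $C_s$. Fano's inequality gives
$I(W;\bY)\ge(1-P_e)\ln M-\ln2$, so codes achieving $R$ satisfy
\begin{equation}\label{eq:fano}
nR\le I(W;\bY)-I(W;\bZ)+o(n).
\end{equation}

\begin{theorem}[\cite{LP06}]\label{th:parallel}
The parallel wire-tap channel has $C_s=\sum_{l=1}^L C_s^l$, where
\begin{equation}\label{eq:csl}
C_s^l=\max\;\big[I(U_l;Y_l)-I(U_l;Z_l)\big]
\end{equation}
and the maximum runs over finite-valued $U_l$ and joint laws
$p(u_l,x_l)p_l(y_l,z_l|x_l)$.
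\end{theorem}

The case $L=1$ identifies $C_s^l$ as the secrecy capacity of
subchannel $l$.

\begin{remark}
The maximum in \eqref{eq:csl} is attained. Let $\phi(\pi)$ be
$H(Y_l)-H(Z_l)$ under the input law $\pi$, and let $\pi_u$ be the
law of $X_l$ given $U_l=u$. The objective is $\phi(\pi)-s$ at the
point $(\pi,s)=\sum_u p(u)(\pi_u,\phi(\pi_u))$. These points form
the convex hull of the graph of the continuous function $\phi$,
which is compact.
\end{remark}

\section{Proof of Theorem \ref{th:parallel}}\label{sec:proof}

We start with a coding lemma for general alphabets. Suppose that,
for each $n$, the source node forms its input from a random variable
$\bU$ by a fixed, possibly random, rule. Let
\[
f(u,y)=\frac{p(y|u)}{p(y)},\qquad g(u,z)=\frac{p(z|u)}{p(z)}
\]
be the densities of $\bY$ and $\bZ$ given $\bU=u$ with respect to
their marginal laws. These exist in both of our applications.

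\begin{lemma}\label{lem:code}
Suppose that $\frac1n\ln f(\bU,\bY)\to\alpha$ and
$\frac1n\ln g(\bU,\bZ)\to\beta$ in $L^1$. Let $0<R<\alpha-\beta$,
$M=\lceil e^{nR}\rceil$ and $K=\lceil e^{n\beta}\rceil$. Draw a
codebook $\cC$ of $MK$ independent copies $\bU_{wk}$ of $\bU$, and
encode $W$ by $\bU_{WT}$, with $T$ chosen uniformly from
$\{1,\ldots,K\}$. Then the average of $P_e+\frac1nI(W;\bZ)$ over
$\cC$ tends to $0$.
\end{lemma}

\begin{IEEEproof}
When $\cC$ is random, the sent codeword $\bU=\bU_{WT}$ and the
observations have the given joint law. Conditionally on
$(W,T,\bU,\bY,\bZ)$, every unsent codeword $\bU'$ keeps its
original law. Hence $f(\bU',\bY)$ and $g(\bU',\bZ)$ have
conditional mean one.

The maximum likelihood decoder for $(W,T)$ errs only if the sum of
$f(\bU',\bY)$ over the unsent codewords is at least $f(\bU,\bY)$.
By Markov's inequality,
\[
\mE[P_e]\le\mE\min\{1,\,MK/f(\bU,\bY)\}.
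\]
This tends to $0$ because $R+\beta<\alpha$ and
$\beta=\lim\frac1nI(\bU;\bZ)\ge0$.

Given $(W,\cC)$, the density of $\bZ$ with respect to its marginal
law is $\frac1K\sum_k g(\bU_{Wk},\cdot)$. Applying Jensen's
inequality to the unsent codewords, we get
\begin{align}
I(W;\bZ|\cC)&\le I(W,\cC;\bZ)
 =\mE\ln\Big(\frac1K\sum_k g(\bU_{Wk},\bZ)\Big)\nonumber\\
&\le\mE\ln\big(1+g(\bU,\bZ)/K\big)\nonumber\\
&\le\ln2+\mE\big|\ln g(\bU,\bZ)-n\beta\big|,\nonumber
\end{align}
which is $o(n)$.
\end{IEEEproof}

For achievability in Theorem~\ref{th:parallel}, take a maximizer
$p(u_l,x_l)$ in \eqref{eq:csl} for each $l$. Let $\bU=(U_{li})$ have
independent entries with laws $p(u_l)$, and generate the inputs
independently through $p(x_l|u_l)$. Then $\ln f$ and $\ln g$ are
sums of $n$ i.i.d.\ bounded terms. Lemma~\ref{lem:code} applies with
$\alpha=\sum_l I(U_l;Y_l)$ and $\beta=\sum_l I(U_l;Z_l)$. Some
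codebook is no worse than the average, so $C_s\ge\sum_l C_s^l$.

For the converse, number the subchannel uses $j=1,\ldots,nL$, and
exchange the wire-tapper's outputs for the destination's one at a
time. Put $S_j=(Y_1,\ldots,Y_{j-1},Z_{j+1},\ldots,Z_{nL})$. Since
$(S_j,Y_j)$ and $(S_{j+1},Z_{j+1})$ list the same variables,
\begin{align*}
I(W;\bY)&-I(W;\bZ)\\
&=\sum_j\big[I(W;S_j,Y_j)-I(W;S_j,Z_j)\big]\\
&=\sum_j\big[I(W;Y_j|S_j)-I(W;Z_j|S_j)\big].
\end{align*}
Suppose use $j$ belongs to subchannel $l$. As $S_j$ contains only
outputs of other uses, the law of $(W,X_j,Y_j,Z_j)$ given $S_j=s$ is
$p(w,x|s)p_l(y,z|x)$. This law is admissible in \eqref{eq:csl}, so
the $j$th term is at most $C_s^l$. Now \eqref{eq:fano} gives
$R\le\sum_l C_s^l$, and the theorem is proved.

\section{Fading Wire-tap Channel}\label{sec:fading}

At time $i$, the outputs of the fading wire-tap channel are
\[
Y_i=h_{1i}X_i+N_{1i},\qquad Z_i=h_{2i}X_i+N_{2i}.
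\]
The state process $\uh_i=(h_{1i},h_{2i})$ is stationary and ergodic,
and $\uh=(h_1,h_2)$ has its marginal law. We assume
$\mE\ln(1+|h_1|^2)<\infty$, which holds whenever $h_1$ has a mean,
as it does in \cite{LP06}. The noise sequences are i.i.d.\
$\cCN(0,\mu^2)$ and i.i.d.\ $\cCN(0,\nu^2)$, and may be correlated
with each other. The message, the encoder's randomness, the fading
and the noise are independent. Codes must satisfy
$\frac1n\sum_i\mE|X_i|^2\le P$, where $P>0$.

All nodes learn $\uh_i$ at time $i$, so $\bY=(\uh^n,Y^n)$ and
$\bZ=(\uh^n,Z^n)$. CSI at the wire-tapper is implicit in
\cite{LP06} and explicit in \cite{GLE08,LPS08}. Define
\[
a=\frac{|h_1|^2}{\mu^2},\qquad b=\frac{|h_2|^2}{\nu^2},\qquad
c=\min\{a,b\},
\]
and let $a_i,b_i,c_i$ be their values at time $i$. Each receiver can
rescale its output and remove the phase of its gain. We may
therefore take the gains to be $\sqrt{a_i}$ and $\sqrt{b_i}$, and
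each noise sequence to be i.i.d.\ $\cCN(0,1)$.

We first consider fixed gains. Let $N^n$ be i.i.d.\ $\cCN(0,1)$ and
independent of $(W,X^n)$, and fix reference powers
$q_1,\ldots,q_n\ge0$. For $t\in[0,\infty)^n$, put
\[
V_t=\big(\sqrt{t_i}X_i+N_i\big)_{i=1}^n,\qquad
Q_t=\prod_{i=1}^n\cCN(0,1+t_iq_i).
\]
Dividing the two Gaussian densities gives
\begin{multline}\label{eq:llr}
\ln\frac{p(V_t|X^n)}{Q_t(V_t)}\\
=\sum_{i=1}^n\Big[\ln(1+t_iq_i)
+\frac{|V_{t,i}|^2}{1+t_iq_i}-|N_i|^2\Big].
\end{multline}
This formula yields both halves of the proof. The converse uses it
through the next lemma.

\begin{lemma}\label{lem:block}
Let $W$ be finite-valued and $\mE|X_i|^2<\infty$ for all $i$. For
any vectors $a,b,q\in[0,\infty)^n$, with $c_i=\min\{a_i,b_i\}$,
\begin{multline}\label{eq:block}
I(W;V_a)-I(W;V_b)\\
\le\sum_{i=1}^n\bigg[\ln\frac{1+a_iq_i}{1+c_iq_i}
+\frac{(a_i-c_i)(\mE|X_i|^2-q_i)}{(1+a_iq_i)(1+c_iq_i)}\bigg].
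\end{multline}
\end{lemma}

\begin{IEEEproof}
The mean of \eqref{eq:llr} is
\[
F(t)=\sum_{i=1}^n\Big[\ln(1+t_iq_i)
+\frac{t_i(\mE|X_i|^2-q_i)}{1+t_iq_i}\Big].
\]
Factoring the ratio as
$\frac{p(v|w)}{p(v)}\cdot\frac{p(v|x^n)}{p(v|w)}\cdot
\frac{p(v)}{Q_t(v)}$ shows that also
\begin{equation}\label{eq:three}
F(t)=I(W;V_t)+I(X^n;V_t|W)+D(p_{V_t}\|Q_t).
\end{equation}
The three terms are nonnegative, hence finite.

Each of them is nondecreasing in $t$. Indeed, let $s_i=\theta_it_i$
with $0\le\theta_i\le1$. Multiply coordinate $i$ by
$\sqrt{\theta_i}$ and add fresh $\cCN(0,1-\theta_i)$ noise. This
turns $(W,X^n,V_t)$ into a copy of $(W,X^n,V_s)$, and it turns
$Q_t$ into $Q_s$. By data processing, no term increases.

Since $c\le b$ and $c\le a$ coordinatewise, it follows that
\begin{align*}
I(W;V_a)-I(W;V_b)&\le I(W;V_a)-I(W;V_c)\\
&\le F(a)-F(c).
\end{align*}
The last expression is the right side of \eqref{eq:block}.
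\end{IEEEproof}

We return to random gains. Let $A=\{\uh:a>b\}$, and let $\mE_A$
denote the expectation of a quantity multiplied by the indicator of
$A$.

\begin{theorem}[\cite{LP06}]\label{th:fading}
The fading wire-tap channel has secrecy capacity
\begin{equation}\label{eq:capa}
C_s=\max_{\mE_A[P(\uh)]\le P}\;
\mE_A\bigg[\ln\frac{1+aP(\uh)}{1+bP(\uh)}\bigg],
\end{equation}
where $P(\uh)\ge0$. If $\Pr(A)>0$, there is a $\lambda>0$ for which
the following allocation has $\mE_A[P^*(\uh)]=P$, and this
allocation attains the maximum. If $a-b\le\lambda$, then
$P^*(\uh)=0$. If $b=0$ and $a>\lambda$, then
$P^*(\uh)=\frac1\lambda-\frac1a$. If $b>0$ and $a-b>\lambda$, then
\[
P^*(\uh)=\tfrac12\sqrt{\big(\tfrac1b-\tfrac1a\big)
\big(\tfrac4\lambda+\tfrac1b-\tfrac1a\big)}
-\tfrac12\big(\tfrac1a+\tfrac1b\big).
\]
\end{theorem}

\begin{remark}
Rates in \cite{LP06} are in bits, so our $\lambda$ appears there as
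$\lambda\ln2$.
\end{remark}

\begin{remark}
The fading may be continuous, unbounded, and correlated in time and
between the two links. The code below uses only the current state,
while the converse holds even if the source node knows $\uh^n$ in
advance.
\end{remark}

\begin{IEEEproof}
\emph{Achievability.} Take any allocation admissible in
\eqref{eq:capa}, and set it to zero outside $A$. Let $\bU=U^n$ be
i.i.d.\ $\cCN(0,1)$, and send $X_i=\sqrt{q_i}\,U_i$ with
$q_i=P(\uh_i)$. Given $\uh^n$, the outputs $Y^n$ and $Z^n$ have the
laws $Q_t$ with $t=(a_i)$ and $t=(b_i)$, respectively. As $\bU$ is
independent of $\uh^n$, both $\ln f$ and $\ln g$ are given by
\eqref{eq:llr}.

The first summands in \eqref{eq:llr} form a stationary ergodic
sequence. They are integrable, because $bP(\uh)\le aP(\uh)$ and
$\ln(1+aP(\uh))\le\ln(1+a)+P(\uh)$. The variables
$|V_{t,i}|^2/(1+t_iq_i)$ are i.i.d.\ exponential with mean one, and
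so are the $|N_i|^2$. By the ergodic theorem, Lemma~\ref{lem:code}
applies with
\[
\alpha=\mE_A\ln(1+aP(\uh)),\qquad \beta=\mE_A\ln(1+bP(\uh)).
\]

The average power of a fixed codebook is $\mE_A[P(\uh)]$ times the
mean squared modulus of its $nMK$ entries. By the central limit
theorem, the second factor is at most $1$ with probability tending
to $1/2$. Conditioned on this event, the average of
$P_e+\frac1nI(W;\bZ)$ still tends to $0$. Thus good codebooks that
meet the power constraint exist, and $C_s\ge\alpha-\beta$.

\emph{The allocation.} Let $\Pr(A)>0$, and write
\[
d(q)=\frac{a-c}{(1+aq)(1+cq)}
\]
for the slope in \eqref{eq:block}. The formulas in the theorem say
that $P^*=0$ if $d(0)\le\lambda$, and that otherwise $P^*$ is the
positive root of $d(q)=\lambda$. In both cases,
\begin{equation}\label{eq:slope}
d(P^*)(x-P^*)\le\lambda(x-P^*)\qquad\text{for all }x\ge0.
\end{equation}
Moreover, $P^*$ is continuous in $\lambda$, is at most $1/\lambda$
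because $d(q)<1/q$, and increases to $\infty$ on $A$ as
$\lambda\downarrow0$. By dominated and monotone convergence, some
$\lambda>0$ gives $\mE[P^*(\uh)]=\mE_A[P^*(\uh)]=P$.

\emph{Converse.} Take any code that meets the power constraint, and
condition on $\uh^n$. The conditional input powers are almost surely
finite. The pairs $(W,Y^n)$ and $(W,Z^n)$ have the laws of $(W,V_a)$
and $(W,V_b)$, whatever the correlation between the noises. Apply
Lemma~\ref{lem:block} with $q_i=P^*(\uh_i)$, use \eqref{eq:slope}
with $x=\mE[|X_i|^2\mid\uh^n]$, and average over $\uh^n$. Since $W$
is independent of $\uh^n$, we obtain
\begin{multline*}
I(W;\bY)-I(W;\bZ)\\
\le n\,\mE_A\bigg[\ln\frac{1+aP^*(\uh)}{1+bP^*(\uh)}\bigg]
+\lambda\sum_{i=1}^n\big(\mE|X_i|^2-P\big).
\end{multline*}
The last sum is at most $0$. By \eqref{eq:fano}, $C_s$ is at most
the value of $P^*$ in \eqref{eq:capa}. We have already shown that
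$C_s$ is at least the value of every admissible allocation. Hence
$P^*$ is a maximizer and \eqref{eq:capa} holds.

Finally, if $\Pr(A)=0$, then $c_i=a_i$ almost surely. The right side
of \eqref{eq:block} then vanishes, and both sides of
\eqref{eq:capa} are $0$.
\end{IEEEproof}

\section{Conclusions}

Both theorems of \cite{LP06} have been proved without appeal to an
earlier coding theorem. For the fading channel, achievability, the
converse and the optimal power allocation all come from the
likelihood ratio \eqref{eq:llr}. The monotonicity of the three terms
in \eqref{eq:three} does the work that was previously divided among
single-letterization, the Gaussian wire-tap converse and the
optimization over power allocations.

\end{document}
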